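\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Ad}{\mathrm{Ad}}

\begin{document}

\title[Bounded orbits and Borel density]{Bounded orbits and Borel density for automorphisms of locally compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a compactly generated group $G$ act by automorphisms on an arbitrary locally compact group. The points with relatively compact orbit form a closed subgroup, on which the action is equicontinuous modulo a compact normal subgroup. This subgroup carries every invariant probability measure, and every stationary one for a centred random walk with bounded steps. A Borel density theorem follows: a point which is bounded under a lattice in $G$ is bounded under $G$. These results extend work of Greenleaf--Moskowitz and Dani on connected Lie groups, of Trofimov on inner automorphisms and of Willis on a single automorphism. Compact generation is shown to be necessary.
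\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper is about groups of automorphisms of locally compact groups. All groups are locally compact and second countable, and all actions are continuous and by automorphisms. A set is \emph{bounded} if it is relatively compact. Given an action of $G$ on $N$, consider the subgroup
$$ B(N,G) = \{ x \in N \: : \: \text{the orbit $G(x)$ is bounded} \}. $$
The problem is to describe this subgroup and its relation to the finite invariant measures without any assumption on $N$. We solve it as follows.

\begin{theorem}
\label{thm:main}
Let a compactly generated group $G$ act on a locally compact group $N$, and write $B = B(N,G)$.
\begin{enumerate}
\item The subgroup $B$ is closed.
\item There is a compact $G$-invariant normal subgroup $C$ of $B$ such that the action of $G$ on $B/C$ is equicontinuous.
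\item Every $G$-invariant probability measure on $N$ is supported on $B$, and one of them has support equal to $B$.
\end{enumerate}
\end{theorem}

Here \emph{equicontinuous} means that the $G$-invariant identity neighborhoods form a basis. The shift on $(\ZZ/2)^{\ZZ}$ shows that $C$ cannot be dispensed with.

Statements (1) and (3) were proved by Greenleaf and Moskowitz \cite{GM} for a class of connected Lie groups $N$, following their work with Rothschild on central measures \cite{GMR}. For invariant measures on general connected Lie groups see Dani's survey \cite[\S 4]{Dani}.

Much less was known for totally disconnected $N$. Statement (1) is a theorem of Trofimov when $G = N$ acts by conjugation \cite{Tro,Mol}, see also \cite[\S 2]{Cor}. It is a theorem of Willis when $G$ is cyclic \cite[Prop.~3]{Wil}. Willis' theorem and Poincar\'e recurrence show that a point in the support of an invariant measure is bounded under each cyclic subgroup of $G$. This was observed for conjugation by Cohen, Gl\"ockner, Goffer and Lederle \cite{CGGL}, who leave open whether such a point is bounded under $G$. One cannot in general pass from cyclic subgroups to the whole group: there are compactly generated groups without compact open normal subgroups in which every element normalizes some compact open subgroup \cite{KW,BM}.

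Our proof uses neither Willis' theory nor any relation between $G$ and the inner automorphisms of $N$. The group $N$ need not be compactly generated.

\subsection{Furstenberg's lemma}

An unbounded group of linear maps contains a sequence sending every vector outside some proper subspace to infinity. This elementary fact underlies Furstenberg's proof \cite{Fur76} of Borel's density theorem \cite{Bor}. It turns out to have nothing to do with linearity.

\begin{theorem}[Furstenberg's lemma for locally compact groups]
\label{thm:dichotomy}
Let a compactly generated group $G$ act on $N$. Exactly one of the following holds.
\begin{enumerate}
\item[(a)] There are a sequence $g_n \in G$ and a proper closed subgroup $H$ of $N$ such that $g_n(x) \to \infty$ for all $x \in N \setminus H$.
\item[(b)] Every orbit is bounded, and the action on $N/C$ is equicontinuous for some compact $G$-invariant normal subgroup $C$.
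\end{enumerate}
\end{theorem}

\subsection{Stationary measures}

Call a probability measure $\mu$ on $G$ \emph{admissible} if its support is compact and generates a dense subsemigroup, and \emph{centred} if $\int \chi \, d\mu = 0$ for every continuous homomorphism $\chi : G \to \RR$. Symmetric measures are centred, and every compactly generated group carries a symmetric admissible measure.

Let $\mathcal{K}(N)$ be the space of non-empty compact subsets of $N$ with the Hausdorff topology. A probability measure $\eta$ on $\mathcal{K}(N)$ is \emph{$\mu$-stationary} if $\int g_*\eta \, d\mu(g) = \eta$. This covers stationary measures on $N$ itself, by taking singletons, as well as invariant and stationary random compact subgroups.

\begin{theorem}
\label{thm:stationary}
Let $G$ act on $N$ and let $\mu$ be a centred admissible measure on $G$. If $\eta$ is a $\mu$-stationary probability measure on $\mathcal{K}(N)$, then $\eta$-almost every compact set is contained in $B(N,G)$.
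\end{theorem}

Stationary measures on vector spaces were studied by Bougerol \cite{Bou}. Already there the centring is needed, see Remark \ref{rem:centred}. We do not know whether compactness of the support of $\mu$ can be replaced by a moment condition.

\subsection{The Borel density theorem}

A closed subgroup $\Gamma \le G$ is \emph{cofinite} if $G/\Gamma$ carries a $G$-invariant probability measure. Lattices are the main example. Density theorems of the following kind were obtained for connected Lie groups in \cite{GM}.

\begin{theorem}[Borel density]
\label{thm:density}
Let $G$ be compactly generated and let $\Gamma \le G$ be cofinite. Then $B(N,\Gamma) = B(N,G)$ for every action of $G$ on a locally compact group $N$.
\end{theorem}

We emphasize that $\Gamma$ is not assumed to be cocompact or compactly generated.

\begin{cor}
\label{cor:homs}
Let $G$ and $\Gamma$ be as above and let $\varphi, \psi : G \to N$ be continuous homomorphisms into a locally compact group. If the map $g \mapsto \varphi(g)\psi(g)^{-1}$ is bounded on $\Gamma$, then it is bounded on $G$.
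\end{cor}

\subsection{Compact generation}

It is well known that the elements with bounded conjugacy class need not form a closed subgroup in the absence of compact generation \cite{WY}. In fact our only hypothesis cannot be weakened for any group.

\begin{theorem}
\label{thm:converse}
Let $G$ be a group which is not compactly generated. Then $G$ acts on a locally compact abelian group $N$, preserving a probability measure of full support, in such a way that $B(N,G)$ is a proper dense subgroup.
\end{theorem}

\section{Locally compact groups and their automorphisms}
\label{sec:prelim}

We collect the classical results needed below. Throughout, $x_n \to \infty$ means that the sequence $x_n$ eventually leaves every compact set.

\subsection{Locally elliptic groups}

A group is \emph{locally elliptic} if each compact subset lies in a compact subgroup. The following is due to Platonov \cite{Pla}, see \cite[\S 4.D]{CH}.

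\begin{theorem}[Platonov]
\label{thm:platonov}
An extension of a locally elliptic group by a locally elliptic group is locally elliptic. Every group $N$ has a largest closed normal locally elliptic subgroup $R(N)$, and $R(N/R(N))$ is trivial.
\end{theorem}

\subsection{Almost connected groups}

Let $N^\circ$ be the identity component of $N$. The group $N$ is \emph{almost connected} if $N/N^\circ$ is compact. We use the following form of the Gleason--Yamabe theorem, see \cite{MZ} and \cite[\S 2]{Cor}.

\begin{theorem}
\label{thm:GY}
An almost connected group has a largest compact normal subgroup, and the quotient by it is a Lie group.
\end{theorem}

\subsection{Compact open subgroups}

Let $G$ act on a totally disconnected group $N$. The compact open subgroups of $N$ form a basis at the identity. By continuity, the stabilizer in $G$ of such a subgroup $W$ is open. If $m$ is a Haar measure on $N$, then the \emph{modulus} $g \mapsto m(g(W))/m(W)$ is a continuous homomorphism which does not depend on $W$.

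\begin{theorem}[Schlichting, Bergman--Lenstra]
\label{thm:BL}
If the indices $[W : W \cap g(W)]$ are bounded as $g$ ranges over $G$, then $N$ has a $G$-invariant compact open subgroup.
\end{theorem}

Indeed, \cite{Sch,BL} provide a $G$-invariant subgroup commensurable with $W$, and its closure is compact and open.

\section{Large subsets and divergence}
\label{sec:large}

A stationary measure only controls those elements of $G$ which the random walk is likely to visit. To treat all of our theorems at once we therefore work with subsets of $G$.

\subsection{Large subsets}

\begin{definition}
\label{def:large}
A subset $T \subset G$ is \emph{large} if it has the following properties.
\begin{enumerate}
\item[(L1)] There is a compact symmetric set $S \subset G$ such that each $t \in T$ is a product $s_1 \cdots s_n$ of elements of $S$ with $s_1 \cdots s_k \in T$ for all $0 \le k \le n$.
\item[(L2)] Given non-empty open sets $U_1, \ldots, U_r \subset G$, there is $t \in T$ such that $tU_i$ meets $T$ for every $i$.
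\item[(L3)] A continuous homomorphism $G \to \RR$ which is bounded below on $T$ is trivial.
\end{enumerate}
\end{definition}

A compactly generated group is a large subset of itself. If $T$ is large, then $e \in T$ by (L1) and $T^{-1}T$ is dense in $G$ by (L2). In (L3) one may replace ``below'' by ``above''.

\begin{lemma}
\label{lem:trap}
Let $\mu$ be centred and admissible. Let $h_1, h_2, \ldots$ be independent with law $\mu$ and put $\omega_n = h_1 \cdots h_n$. If $A \subset G$ is a Borel set with
$$ \Prob(\omega_n \in A \text{ for all } n \ge 0) > 0, $$
then $A$ contains a large subset.
\end{lemma}

\begin{proof}
Put $S = \supp\,\mu \cup (\supp\,\mu)^{-1}$. Let $T$ be the set of products of elements of $S$ all of whose initial products lie in $A$. Then (L1) holds, and with positive probability the whole path $(\omega_n)$ lies in $T$.

Let $U_1, \ldots, U_r$ be non-empty open sets. The semigroup generated by $\supp\,\mu$ is dense, so there is a word in $\supp\,\mu$ whose initial products of some lengths $n_1 < \cdots < n_r$ lie in $U_1, \ldots, U_r$ respectively. Hence the event that $\omega_{n_i} \in U_i$ for all $i$ has positive probability. By independence of the increments, almost surely there is $k$ with $\omega_k^{-1}\omega_{k+n_i} \in U_i$ for all $i$. Taking $t = \omega_k$ on a path contained in $T$ gives (L2).

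If $\chi : G \to \RR$ is a non-trivial continuous homomorphism, then $\chi(\omega_n)$ is a non-constant random walk with bounded increments of mean zero. It is almost surely unbounded below, which gives (L3).
\end{proof}

\subsection{Divergent sequences}

\begin{lemma}
\label{lem:selection}
Every sequence of automorphisms of $N$ has a subsequence $g_n$ with the following property. Let $\Delta$ be the subgroup of those $x \in N$ for which the sequence $g_n(x)$ is bounded. Then $g_n(x) \to \infty$ for all $x \notin \overline{\Delta}$.
\end{lemma}

\begin{proof}
Let $U_1, U_2, \ldots$ be a basis for the topology of $N$. We choose nested subsequences. At stage $j$, if some point of $U_j$ does not tend to infinity along the current subsequence, pass to a subsequence along which it is bounded. Otherwise do nothing. Let $g_n$ be the diagonal subsequence. A point $x \notin \overline{\Delta}$ lies in some $U_j$ disjoint from $\Delta$. Nothing was done at stage $j$, so $g_n(x) \to \infty$.
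\end{proof}

\begin{definition}
Let $G$ act on $N$. A subset $T \subset G$ is \emph{non-divergent on $N$} if there is no sequence in $T$ along which all points of some non-empty open subset of $N$ tend to infinity.
\end{definition}

By Lemma \ref{lem:selection}, $T$ is non-divergent if and only if every sequence in $T$ has a subsequence for which $\Delta$ is dense in $N$. Non-divergence passes to open $G$-invariant subgroups of $N$, and to quotients of $N$ by closed $G$-invariant normal subgroups. We use this repeatedly.

\begin{lemma}
\label{lem:packing}
Let $T$ be large and non-divergent on $N$. If $N$ has a compact $G$-invariant identity neighborhood $V$, then $G(Q)$ is bounded for every compact $Q \subset N$.
\end{lemma}

\begin{proof}
Since $Q$ is covered by finitely many sets $xV$, it suffices to treat one point $x$. If $t_n(x) \to \infty$ with $t_n \in T$, then every point of $xV$ tends to infinity along $t_n$. Therefore $T(x)$ lies in a compact set $K$.

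Suppose that $G(x)$ is unbounded. For any $r$ there are $g_1, \ldots, g_r \in G$ such that the compact sets $g_i(x)V$ are pairwise disjoint. They remain so when each $g_i$ varies in a small open set $U_i$. By (L2) there are $t \in T$ and $u_i \in U_i$ with $tu_i \in T$. The sets
$$ t\big(u_i(x)V\big) = (tu_i)(x)\,V $$
are pairwise disjoint and lie in $KV$. Thus $r\, m(V) \le m(KV)$ for a left Haar measure $m$ on $N$. This is false for large $r$.
\end{proof}

\section{Totally disconnected groups}
\label{sec:td}

In this section $N$ is totally disconnected. We first work modulo $R(N)$ and then deal with locally elliptic groups. The two arguments bound the subgroups $t(W)$ from below and from above, respectively.

\subsection{Asymptotic kernels}

The \emph{asymptotic kernel} of a sequence $g_n$ of automorphisms is the subgroup
$$ K = \{ x \in N \: : \: \text{there are $x_n \to x$ with $g_n(x_n) \to e$} \}. $$
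It is a substitute for the contraction group of a single automorphism \cite{BW}. The next lemma is the key step.

\begin{lemma}
\label{lem:kernel}
Assume that $g_n(b)$ is a bounded sequence for all $b$ in a dense subgroup $\Delta$ of $N$. Then $\overline{K}$ is normal in $N$ and locally elliptic. It is contained in every compact open subgroup preserved by all the $g_n$.
\end{lemma}

\begin{proof}
Let $x_n \to x$ and $g_n(x_n) \to e$. If $b \in \Delta$, then $bx_nb^{-1} \to bxb^{-1}$, and $g_n(bx_nb^{-1}) \to e$ because $g_n(b)$ is bounded. So $\Delta$ normalizes $K$, and $\overline{K}$ is normal. If $W$ is a compact open subgroup preserved by the $g_n$, then $x_n \in W$ for large $n$ and so $x \in W$. This gives the last assertion.

Now let $W$ be any compact open subgroup, and let $F \subset \overline{K}$ be compact and symmetric with $e \in F$. Put $E = WFW$. Normality gives $E \subset \overline{K}W = KW$, so
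$$ E = x^{(1)}W \cup \cdots \cup x^{(r)}W \quad \text{with } x^{(i)} \in K. $$
Choose sequences $x^{(i)}_n \to x^{(i)}$ with $g_n(x^{(i)}_n) \to e$. Fix $n$ so large that $x^{(i)}_n \in x^{(i)}W$ and $g_n(x^{(i)}_n) \in W$ for all $i$. The finite set $P = \{x^{(1)}_n, \ldots, x^{(r)}_n\}$ satisfies $E = PW$, and it lies in the compact \emph{subgroup} $g_n^{-1}(W)$. Since $WE = E$, induction gives
$$ E^k = P^kW \subset g_n^{-1}(W)\,W \quad \text{for all } k \ge 1. $$
The symmetric set $E$ therefore generates a bounded open subgroup. This subgroup is compact and contains $F$.
\end{proof}

\subsection{Bounds from below and from above}

The next two proofs look at the first time a path in $G$ moves something out of a given subgroup. This device is familiar from \cite{AGW}, \cite{CM} and \cite{Reid}.

\begin{prop}
\label{prop:below}
Let $T$ be large and non-divergent on $N$, and let $W$ be a compact open subgroup. If $\bigcap_{t \in T} t(W)$ is not open, then $N$ has a non-trivial closed normal locally elliptic subgroup which is contained in every $G$-invariant compact open subgroup.
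\end{prop}

\begin{proof}
There are $y_n \in W$ and $t_n \in T$ with $y_n \to e$ and $t_n^{-1}(y_n) \notin W$. Write $t_n$ as in (L1) and replace it by its shortest initial product with the same property. The element $x_n = t_n^{-1}(y_n)$ then belongs to the compact set $S(W) \setminus W$.

After passing to a subsequence, $x_n \to x \notin W$ and a dense subgroup is bounded along $t_n$. As $t_n(x_n) \to e$, the non-trivial element $x$ lies in the asymptotic kernel of $t_n$. Lemma \ref{lem:kernel} applies.
\end{proof}

\begin{prop}
\label{prop:above}
Let $T$ be large and non-divergent on $N$, and let $W$ be a compact open subgroup. If $N$ is locally elliptic, then all the $t(W)$ with $t \in T$ lie in a single compact open subgroup.
\end{prop}

\begin{proof}
Write $N$ as an increasing union of compact open subgroups $M_n \ge W$, and suppose that the conclusion fails. By (L1), for every $n$ there are $t_n \in T$ and $s_n \in S$ with
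$$ t_n(W) \le M_n \quad \text{and} \quad t_ns_n(W) \not\le M_n. $$
The compact set $S(W)$ is covered by finitely many cosets of $W$. Along a subsequence, one fixed coset $xW$ satisfies $t_n(xW) \not\subset M_n$. Since $t_n(W) \le M_n$, the set $t_n(xW)$ is disjoint from $M_n$. Every point of the open set $xW$ thus tends to infinity along $t_n$, a contradiction.
\end{proof}

\begin{lemma}
\label{lem:upgrade}
Let $T$ be large and let $W, M$ be compact open subgroups. Assume either that $M \le t(W)$ for all $t \in T$, or that $t(W) \le M$ for all $t \in T$. Then $N$ has a $G$-invariant compact open subgroup.
\end{lemma}

\begin{proof}
The logarithm of the modulus is bounded on one side on $T$, so $G$ preserves Haar measure by (L3). Hence for $t, t' \in T$ the index
$$ [W : W \cap t^{-1}t'(W)] = [t(W) : t(W) \cap t'(W)] $$
is at most $[W:M]$ in the first case and at most $[M:W]$ in the second. The set $T^{-1}T$ is dense and the stabilizer of $W$ is open, so every $g(W)$ has the form $t^{-1}t'(W)$. We conclude by Theorem \ref{thm:BL}.
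\end{proof}

\subsection{Invariant compact open subgroups}

\begin{theorem}
\label{thm:td}
Let a compactly generated group $G$ act on a totally disconnected group $N$. Assume that some large subset $T$ is non-divergent on $N$. Then $N$ has a $G$-invariant compact open subgroup $W$, and the action on $N/C$ is equicontinuous, where $C = \bigcap_{x \in N} xWx^{-1}$.
\end{theorem}

\begin{proof}
The group $N/R(N)$ has no non-trivial closed normal locally elliptic subgroup. By Proposition \ref{prop:below} and Lemma \ref{lem:upgrade} it has a $G$-invariant compact open subgroup. The preimage of that subgroup in $N$ is open and $G$-invariant, and it is locally elliptic by Theorem \ref{thm:platonov}. Applying Proposition \ref{prop:above} and Lemma \ref{lem:upgrade} to this preimage, we obtain a $G$-invariant compact open subgroup $W$ of $N$.

All orbits are now bounded by Lemma \ref{lem:packing}, so $G$ itself is non-divergent on $N$ and on $N/C$. The invariant compact open subgroup $W/C$ contains no non-trivial normal subgroup of $N/C$. Proposition \ref{prop:below}, with $T = G$, shows that $\bigcap_{g \in G} g(W')$ is open for every compact open subgroup $W'$ of $N/C$. This is equicontinuity.
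\end{proof}

\section{General locally compact groups}
\label{sec:general}

We treat connected Lie groups by linearizing, and then combine the two cases.

\subsection{Connected Lie groups}

\begin{prop}
\label{prop:lie}
Let $G$ act on a connected Lie group $L$ whose center contains no non-trivial torus. If some large subset $T$ is non-divergent on $L$, then the action is equicontinuous.
\end{prop}

\begin{proof}
The group $G$ acts linearly and continuously on the Lie algebra $\mathfrak{l}$ of $L$. Let $d = \dim \mathfrak{l}$ and fix a Euclidean norm on $\mathfrak{l}$. We claim that the operator norm is bounded on $T$.

Suppose that $\|t_n\| \to \infty$ with $t_n \in T$. We may assume that a dense subgroup $\Delta$ of $L$ is bounded along $t_n$. There is a basis of $\mathfrak{l}$ consisting of vectors $X$ such that $\exp X \in \Delta$ and all eigenvalues of $\ad X$ have modulus less than $1$. For such an $X$ we have
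$$ \ad(t_nX) = \log \Ad\big(t_n(\exp X)\big), $$
with the principal branch of the logarithm. The matrices $\Ad(t_n(\exp X))$ form a bounded sequence. They and their limit points all have the same spectrum, which avoids $(-\infty,0]$. Continuity of the logarithm implies that $\ad(t_nX)$ is bounded.

We can therefore write $t_nX = Y_n + Z_n$ with $Y_n$ bounded and $Z_n$ in the center $\mathfrak{z}$ of $\mathfrak{l}$. The sequence $\exp Z_n = t_n(\exp X)\exp(-Y_n)$ is bounded. The assumption on the center means that $\exp$ maps $\mathfrak{z}$ homeomorphically onto a closed subgroup, so $Z_n$ is bounded as well. Thus $t_nX$ is bounded for each vector in a basis. This contradiction proves the claim.

Say $\|t\| \le c$ on $T$. Then $\log|\det|$ is bounded above on $T$, so it vanishes on $G$ by (L3). It follows that $\|t^{-1}\| \le c^{d-1}$ on $T$. As $T^{-1}T$ is dense, $\|g\| \le c^d$ for all $g \in G$. Hence $G$ preserves an inner product on $\mathfrak{l}$, and the exponentials of small balls form a basis of invariant neighborhoods.
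\end{proof}

\subsection{The general case}

\begin{theorem}
\label{thm:general}
Let a compactly generated group $G$ act on $N$. If some large subset of $G$ is non-divergent on $N$, then alternative \textup{(b)} of Theorem \ref{thm:dichotomy} holds.
\end{theorem}

\begin{proof}
Apply Theorem \ref{thm:td} to $N/N^\circ$ and take preimages. We obtain almost connected $G$-invariant subgroups $N_1 \le N_2$ of $N$, containing $N^\circ$, such that $N_2$ is open, $N_1$ is closed and normal in $N$, and the action on $N/N_1$ is equicontinuous.

Let $C$ be the largest compact normal subgroup of $N_1$. It is $G$-invariant and normal in $N$. We claim that the action on $N/C$ is equicontinuous. To see this we may assume that $C$ is trivial. By Theorem \ref{thm:GY}, $N_1$ is then a Lie group with identity component $L = N^\circ$. The maximal torus in the center of $L$ is normal in $N_1$, and is therefore trivial.

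Let $C_2$ be the largest compact normal subgroup of $N_2$. It is $G$-invariant and meets $N_1$ trivially. Since $N_2/C_2$ is a Lie group with identity component $LC_2/C_2$, the subgroup
$$ LC_2 \cong L \times C_2 $$
is open in $N$. The compact group $C_2$ embeds equivariantly in $N/N_1$, so the action on $C_2$ is equicontinuous. The group $L$ is a quotient of the open invariant subgroup $LC_2$, so the action on $L$ is equicontinuous by Proposition \ref{prop:lie}. The claim follows.

In particular $N$ has a compact invariant identity neighborhood. All orbits are bounded by Lemma \ref{lem:packing}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dichotomy}]
The two alternatives exclude each other. If (a) fails, then $G$ is non-divergent on $N$ by Lemma \ref{lem:selection}. Now (b) follows from Theorem \ref{thm:general} with $T = G$.
\end{proof}

\section{Stationary measures and Borel density}
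\label{sec:measures}

\subsection{Stationary random compact sets}

We use Furstenberg's martingale \cite{Fur63} to produce a large non-divergent subset of $G$.

\begin{proof}[Proof of Theorem \ref{thm:stationary}]
The group $G$ is compactly generated, since a compact set generates a dense subgroup. Let $Q$ denote a random compact set with law $\eta$. Let $Z$ be the closed set of those $x \in N$ such that every neighborhood of $x$ meets $Q$ with positive probability. By second countability, $Q \subset Z$ almost surely.

Let $x \in Z$ and $s \in \supp\,\mu$, and let $U$ be an open neighborhood of $s(x)$. For all $g$ near $s$ the set $g^{-1}(U)$ contains $x$, and so meets $Q$ with positive probability. By stationarity $U$ meets $Q$ with positive probability. Hence $s(Z) \subset Z$. By admissibility $Z$ is $G$-invariant, and so is the closed subgroup $N_0$ that it generates.

Choose compact sets $K_j \subset N$ with $\eta(Q \not\subset K_j) \le 2^{-2j-1}$ for $j \ge 1$, and put
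$$ f_j(g) = \eta\big(g(Q) \not\subset K_j\big), \qquad A = \{ g \in G \: : \: f_j(g) \le 2^{-j} \text{ for all } j \}. $$
Let $\omega_n$ be the random walk of Lemma \ref{lem:trap}. Stationarity says that $f_j(\omega_n)$ is a non-negative martingale for each $j$. By Doob's maximal inequality,
$$ \Prob\Big( \sup_n f_j(\omega_n) > 2^{-j} \Big) \le 2^j f_j(e) \le 2^{-j-1}. $$
So the walk stays in $A$ forever with probability at least $1/2$. By Lemma \ref{lem:trap}, $A$ contains a large subset $T$.

We claim that $T$ is non-divergent on $N_0$. Otherwise Lemma \ref{lem:selection} gives a sequence $t_n \in T$ and a proper closed subgroup $H$ of $N_0$ such that $t_n(x) \to \infty$ for all $x \in N_0 \setminus H$. As $Z \not\subset H$, the probability $p = \eta(Q \not\subset H)$ is positive. If $Q \subset N_0$ and $Q \not\subset H$, then for each $j$ we have $t_n(Q) \not\subset K_j$ for all large $n$. Fatou's lemma gives
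$$ p \le \liminf_{n \to \infty} f_j(t_n) \le 2^{-j} \quad \text{for all } j, $$
which is absurd. Theorem \ref{thm:general} now shows that $N_0 \le B(N,G)$.
\end{proof}

\begin{remark}
\label{rem:centred}
Let $G$ be the group of matrices $\left(\begin{smallmatrix} a & b \\ 0 & 1 \end{smallmatrix}\right)$ with $a > 0$, acting on $\RR^2$. Here $B(\RR^2,G) = \{0\}$. If $\mu$ is admissible and $\int \log a \, d\mu < 0$, then $\omega_n(0,1)$ converges almost surely. The law of the limit is a stationary measure on the line $\RR \times \{1\}$. So Theorem \ref{thm:stationary} fails without centring.
\end{remark}

\subsection{The subgroup of bounded points}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Alternative (a) of Theorem \ref{thm:dichotomy} is impossible for the action on $\overline{B}$, since $B$ is dense there. Hence (b) holds. This says that $\overline{B} = B$ and gives both (1) and (2).

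An invariant probability measure on $N$ is stationary for any symmetric admissible measure on $G$. By Theorem \ref{thm:stationary} it gives full measure to the closed set $B$.

Finally, $B$ has a compact invariant identity neighborhood by (2), so $G$ preserves a Haar measure $m$ on $B$. Cover $B$ by countably many non-empty bounded open sets $U_j$. The sets $G(U_j)$ are open and invariant, and they are bounded by Lemma \ref{lem:packing}. A convex combination, with positive weights, of the normalized restrictions of $m$ to these sets is an invariant probability measure with support $B$.
\end{proof}

\subsection{Cofinite subgroups}

\begin{proof}[Proof of Theorem \ref{thm:density}]
The inclusion $B(N,G) \le B(N,\Gamma)$ is clear. Let $x \in B(N,\Gamma)$ and let $Q$ be the closure of $\Gamma(x)$. The map
$$ G/\Gamma \to \mathcal{K}(N), \qquad g\Gamma \mapsto g(Q) $$
is continuous and equivariant. It pushes the invariant probability measure on $G/\Gamma$ to a $G$-invariant measure on $\mathcal{K}(N)$. By Theorem \ref{thm:stationary}, $g(Q) \subset B(N,G)$ for some $g \in G$. As $B(N,G)$ is invariant, it contains $x$.
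\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:homs}]
Consider the group $(N \times N) \rtimes \langle \sigma \rangle$, where the involution $\sigma$ exchanges the two factors. Let $g \in G$ act on it as conjugation by $(\varphi(g),\psi(g))$. Then
$$ g(\sigma) = \big(\varphi(g)\psi(g)^{-1},\, \psi(g)\varphi(g)^{-1}\big)\,\sigma. $$
Apply Theorem \ref{thm:density} to the point $\sigma$.
\end{proof}

\section{On groups which are not compactly generated}
\label{sec:converse}

We end by constructing the actions promised in Theorem \ref{thm:converse}.

\begin{proof}[Proof of Theorem \ref{thm:converse}]
Write $G$ as the union of a strictly increasing sequence of open subgroups $G_1 < G_2 < \cdots$. Let $I$ be the disjoint union of the countable sets $G/G_n$, and let $o_n \in I$ be the trivial coset of $G_n$. Define
$$ N_k = \{ x \in (\ZZ/2)^I \: : \: x(o_n) = 0 \text{ for all } n \ge k \}, \qquad N = \bigcup_{k \ge 1} N_k. $$
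Topologize $N$ so that each $N_k$, with the product topology, is a compact open subgroup. The group $G_k$ fixes $o_n$ for all $n \ge k$, so it acts continuously on $N_k$ by permuting coordinates. This defines a continuous action of $G$ on $N$.

Let the coordinates be independent, with those indexed by $G/G_n$ equal to $1$ with probability $2^{-n}$. This measure is $G$-invariant, and it is carried by $N$ by the Borel--Cantelli lemma. It has full support in $N$ since $\prod_n (1 - 2^{-n}) > 0$.

The configurations supported on $G/G_1 \sqcup \cdots \sqcup G/G_k$ form a compact invariant subgroup, and the union of these subgroups is dense. So $B(N,G)$ is dense. On the other hand, choose $g_n \in G \setminus G_n$ and let $x \in N_1$ be the indicator function of $\{g_no_n : n \ge 1\}$. Then $g_n^{-1}(x)$ takes the value $1$ at $o_n$, so it lies outside $N_n$. Hence $x \notin B(N,G)$.
\end{proof}

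\end{document}
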